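\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gc}{\mathcal{GC}}
\newcommand{\bg}{\mathbf{\Gamma}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\dd}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
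\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Generalized cluster structures on Poisson duals of $\SL_n$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gekhtman and Voloshyn attached to every Belavin--Drinfeld triple of type $A_{n-1}$ generalized cluster structures on $\SL_n$ and $\GL_n$. They proved that these structures are complete, carry a global toric action of the expected rank, and are compatible with the dual Poisson brackets. We give a short proof of their theorem, for both groups and for both of their initial seeds. A Poisson-algebraic criterion reduces all three properties to elementary facts about the zero loci of the initial variables, and the zero loci that are new for a nontrivial triple are handled by one formula for minors of a triangular matrix. We also give a short proof that their map $\cQ$ is Poisson for every connected reductive group.
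\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Overview}
A cluster structure on a variety, in the sense of S.~Fomin and A.~Zelevinsky~\cite{FZ}, is a family of coordinate systems linked by mutations. It is \emph{compatible} with a Poisson bracket if each of these systems is log-canonical~\cite{GSV03}. It is \emph{complete} if the functions that are Laurent in all of them are exactly the regular ones. The GSV conjecture~\cite{GSV12} predicts a complete and compatible structure for every bracket in the Belavin--Drinfeld classification~\cite{BD}. In its present form it allows the generalized exchange relations of~\cite{CS}, and it also covers the bivector $\pi^\dagger$ that models the dual Poisson--Lie group. For $\pi^\dagger$ in type~$A$, the standard case was settled by M.~Gekhtman, M.~Shapiro and A.~Vainshtein~\cite{GSV18}, and the general case by M.~Gekhtman and D.~Voloshyn~\cite{GV}. Our purpose is to simplify the proof of the general case.

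\paragraph{The known proof.}
The argument of~\cite{GV} starts from~\cite{GSV18} and adds one root to the triple at a time. The inductive step rests on the theory of birational quasi-isomorphisms~\cite{V}. The case of a single root requires an auxiliary sequence of mutations, explicit formulas for mutated variables, and separate computations of weights and of brackets. Regularity of the initial variables comes from their expansion in minors, and the Poisson property of the basic map $\cQ$ from a long computation with tensors.

\paragraph{A shorter route.}
We keep the seeds and the map $\cQ$ of~\cite{GV}, as well as the idea of using $\cQ$ to transport the standard case. The induction on the triple and all the computations just listed are replaced by three observations.
\begin{enumerate}[1)]
\item Suppose that the initial cluster is log-canonical, consists of primes, and parametrizes the complement of its zero locus. Then the only thing to check at a mutable variable $x$ is that its exchange polynomial vanishes on $\{x=0\}$. The bracket itself then forces compatibility and completeness, and the toric action comes for free (Proposition~\ref{p:crit}).
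\item Let $x$ be a variable that is mutable for the given triple but frozen for the trivial one. A translate of the Borel subgroup sweeps out a dense subset of $\{x=0\}$, and on this translate each $h$-variable is a single minor times a monomial in the diagonal entries (Lemma~\ref{l:value}).
\item The cotangent space at a general point is spanned by two kinds of covectors, and on these the bracket does not see the triple (Lemma~\ref{l:types}).
\end{enumerate}
The cluster-theoretic results that we take as known are collected in Section~\ref{s:cluster}. They are the standard case and three general facts, all from~\cite{GSV18} and all used in~\cite{GV} as well. No statement of~\cite{GV} or~\cite{V} is used.

\paragraph{Related work.}
Birational maps that straighten Belavin--Drinfeld brackets on the group itself were introduced in~\cite{GSV23}, and are used in~\cite{ES} to treat $\mathrm{Sp}_{2n}$. Z.~Liu and D.~Voloshyn~\cite{LV} prove that a map of this kind on rectangular matrices is Poisson by means of a slice lemma, which they trace to work of Evens and Lu. Our restriction to the Borel subgroup in Section~\ref{s:Q} is an idea of the same kind. The use of prime elements and Poisson-normal elements to build cluster structures goes back to K.~Goodearl and M.~Yakimov~\cite{GY}; see also~\cite{LLM}. Those papers concern Poisson CGL extensions, whereas Proposition~\ref{p:crit} assumes no tower of subalgebras. We also borrow the description of upper bounds by divisibility from~\cite{BFZ}, and the trick of factoring a cluster variable inside a Laurent ring from~\cite{GLS}.

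\paragraph{Organization of the paper.}
Sections~\ref{s:seed} and~\ref{s:results} define the seed and state the results. Section~\ref{s:back} contains the background and the criterion. Section~\ref{s:Q} shows that $\cQ$ is Poisson, and Section~\ref{s:h} studies the $h$-variables. The theorem is proved in Section~\ref{s:proof} for the first seed (the $h$-convention) and in Section~\ref{s:g} for the second (the $g$-convention).

\subsection{\texorpdfstring{Construction of $\gc_h^\dagger(\bg)$}{Construction of the initial seed}}\label{s:seed}
All definitions in this subsection come from~\cite{GSV18,GV}. As in the description of the quivers in~\cite{GV}, we assume $n\geq 3$; for $n=2$ there is no nontrivial triple.

\paragraph{Notation.}
We write $A_I^J$ for the submatrix of $A$ in rows $I$ and columns $J$, $e_i$ for the standard basis vectors, and $e_{ij}$ for the matrix units. Let $\cB_+$, $\cH$ and $\cN_-$ be the groups of upper triangular, diagonal and unipotent lower triangular matrices. For a general matrix $A$, define $A_-\in\cN_-$ by $A\in\cB_+A_-$.

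The simple roots are identified with $[1,n-1]$. A \emph{BD triple} $\bg=(\Gamma_1,\Gamma_2,\gamma)$ consists of two sets of simple roots and an isometry $\gamma:\Gamma_1\to\Gamma_2$ without periodic points. The trivial triple $\bg_{\std}$ has $\Gamma_1=\Gamma_2=\emptyset$. Let $\tau$ be the endomorphism of $\cN_-$ that sends $I+te_{q+1,q}$ to $I+te_{p+1,p}$ if $q=\gamma(p)$, and to $I$ if $q\notin\Gamma_2$. It is denoted $\tilde\gamma^*$ in~\cite{GV}. Some power of $\tau$ is trivial.

\paragraph{The $\varphi$- and $c$-functions.}
For $k,l\geq1$ and $k+l\leq n$, put
\[
\varphi_{kl}(U):=s_{kl}\det\bigl[e_{n-k+1},\dots,e_n,\ Ue_{n-l+1},\dots,Ue_n,\ U^2e_n,\dots,U^{n-k-l+1}e_n\bigr].
\]
Here $s_{kl}=(-1)^{k(l+1)}$ for even $n$, and $s_{kl}=(-1)^{(n-1)/2+k(k-1)/2+l(l-1)/2}$ for odd $n$. These functions are invariant under conjugation by $\cN_-$ and are rescaled under conjugation by $\cH$. Define $c_0,\dots,c_n$ by $\sum_rc_r(U)t^r=\det(I+(-1)^{n-1}tU)$, so that $c_0=1$ and $c_n=\det$.

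\paragraph{The $h$-functions.}
For $1\leq i\leq j\leq n$, put $\varepsilon_{ij}:=(j-i)(n-i)$ and
\[
\tilde h_{ij}(U):=(-1)^{\varepsilon_{ij}}\det U_{[i,n-j+i]}^{[j,n]},\qquad \Delta_{i-1}:=\tilde h_{ii}.
\]
Let $\cF$ be the rational map determined by
\begin{equation}\label{eq:F}
\cF(U)=\tau(\cF(U)_-)\,U .
\end{equation}
In~\cite{GV}, a solution of~\eqref{eq:F} is produced by iteration; existence and uniqueness are both part of Lemma~\ref{l:reg} below. Put
\[
f_{ij}:=\tilde h_{ij}\circ\cF,\qquad
P_q:=\prod_{t\geq0}\Delta_{\gamma^t(q)}\circ\cF,\qquad
h_{ij}:=\sigma_if_{ij}.
\]
The product runs over all $t$ for which $\gamma^t(q)$ is defined, and $\sigma_i:=P_{\gamma(i-1)}$ if $i-1\in\Gamma_1$, while $\sigma_i:=1$ otherwise. We also set $f_{i,n+1}:=1$ and $h_{i,n+1}:=\sigma_i$. Note that $h_{q+1,q+1}=P_q$, that $h_{11}=\det$, and that $h_{1j}=f_{1j}=\varphi_{j-1,n-j+1}$ for $j\geq2$.

\paragraph{The initial seed.}
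The extended cluster consists of the $\varphi_{kl}$, the $h_{ij}$ with $2\leq i\leq j\leq n$, the functions $c_1,\dots,c_{n-1}$ and, for $\GL_n$, the determinant. The frozen variables are $c_1,\dots,c_{n-1}$, the $P_q$ with $q\notin\Gamma_2$, and the determinant. The ground ring is generated over $\C$ by the frozen variables and $\det^{-1}$.

The vertex $\varphi_{11}$ has multiplicity $n$ and string $(1,c_1,\dots,c_{n-1},1)$. Its $y$-variable and its exchange relation are
\begin{equation}\label{eq:special}
y(\varphi_{11})=c_n\,(\varphi_{21}/\varphi_{12})^n,\qquad
\varphi_{11}\varphi_{11}'=\sum_{r=0}^nc_r\varphi_{21}^r\varphi_{12}^{n-r}.
\end{equation}
At any other mutable vertex $x$, the $y$-variable $y(x)$ is a ratio of two coprime monomials in the extended cluster, which record the outgoing and the incoming arrows. The sum of these monomials is $xx'$. For $k+l<n$,
\begin{equation}\label{eq:yint}
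\begin{gathered}
y(\varphi_{kl})=\frac{\varphi_{k+1,l}\,\varphi_{k,l-1}\,\varphi_{k-1,l+1}}{\varphi_{k,l+1}\,\varphi_{k+1,l-1}\,\varphi_{k-1,l}}\qquad(k,l\geq2),\\
y(\varphi_{k1})=\frac{\varphi_{k-1,2}\,\varphi_{1k}}{\varphi_{k2}\,\varphi_{1,k-1}},\qquad
y(\varphi_{1k})=\frac{\varphi_{2k}\,\varphi_{1,k-1}\,\varphi_{k+1,1}}{\varphi_{1,k+1}\,\varphi_{2,k-1}\,\varphi_{k1}}\qquad(k\geq2).
\end{gathered}
\end{equation}
For $k+l=n$, with $\varphi_{0,n-1}:=c_n\varphi_{n-1,1}$,
\begin{equation}\label{eq:ybd}
y(\varphi_{kl})=\frac{f_{2,k+1}\,\varphi_{k,l-1}}{f_{2,k+2}\,\varphi_{k-1,l}}\quad(l\geq2),\qquad
y(\varphi_{n-1,1})=\frac{f_{2n}\,\varphi_{1,n-1}}{\varphi_{1,n-2}}.
\end{equation}
Finally, for $2\leq i<j\leq n$ and for $q=\gamma(p)$,
\begin{equation}\label{eq:yh}
y(h_{ij})=\frac{f_{i+1,j}\,f_{i-1,j-1}\,f_{i,j+1}}{f_{i-1,j}\,f_{i,j-1}\,f_{i+1,j+1}},\qquad
y(P_q)=\frac{f_{qq}\,f_{q+1,q+2}\,f_{pn}}{f_{q,q+1}\,f_{q+1,q+1}\,f_{p+1,n}}.
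\end{equation}
Substituting $f_{ij}=h_{ij}/\sigma_i$ turns these formulas into the quiver of~\cite[Appendix~A]{GV}. That is, one starts from the quiver for $\bg_{\std}$, and for each $q=\gamma(p)$ one unfreezes $P_q$, adds the path $h_{p+1,n}\to P_q\to h_{pn}$, and adds the arrow $P_q\to h_{qq}$ unless $\gamma(p-1)=q-1$.

The resulting generalized cluster structure is $\gc^\dagger_h(\bg)$. Its companion $\gc_g^\dagger(\bg)$ is defined in Section~\ref{s:gdef}.

\paragraph{The torus.}
Let $\cH_\bg$ be the identity component of the group of diagonal matrices in $\SL_n$ on which the roots $p$ and $\gamma(p)$ agree for all $p\in\Gamma_1$. Its dimension is $k_\bg:=n-1-|\Gamma_2|$. It acts on matrices by conjugation, and $\C^*$ acts on $\GL_n$ by scaling.

\subsection{Main results}\label{s:results}
The bivector $\pi^\dagger_{(\bg,R_0)}$ of a BD quadruple $(\bg,R_0)$ is recalled in Section~\ref{s:poisson}. The notation $\tau$ and $V_-$ makes sense in any connected reductive group $G$. Following~\cite{GV}, define
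\[
\cQ(V):=\rho^{-1}V\rho,\qquad \rho:=\tau(V_-)\,\tau^2(V_-)\,\tau^3(V_-)\cdots .
\]
We reprove the following statements, which are Proposition~1.4 and Theorems~1.5 and~1.6 of~\cite{GV}.

\begin{proposition}\label{p:Q}
For every connected reductive complex group $G$ and every BD quadruple $(\bg,R_0)$, the rational map $\cQ$ carries $\pi^\dagger_{(\bg_{\std},R_0)}$ to $\pi^\dagger_{(\bg,R_0)}$.
\end{proposition}

\begin{theorem}\label{t:main}
Let $G$ be $\GL_n$ or $\SL_n$, let $(\bg,R_0)$ be a BD quadruple, and let $\gc^\dagger$ be either $\gc_h^\dagger(\bg)$ or $\gc_g^\dagger(\bg)$ on $G$.
\begin{enumerate}[1)]
\item There are $k_\bg+n$ frozen variables for $\GL_n$ and $k_\bg+n-1$ for $\SL_n$. The exchange matrix has full rank.
\item The generalized upper cluster algebra equals $\C[G]$. Every initial variable other than the unit $\det$ is irreducible in $\C[G]$, and every mutable one is coprime to its mutation.
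\item The action of $\cH_\bg\times\C^*$ on $\GL_n$, respectively of $\cH_\bg$ on $\SL_n$, induces a global toric action of rank $k_\bg+1$, respectively $k_\bg$.
\item $\gc^\dagger$ is compatible with $\pi^\dagger_{(\bg,R_0)}$.
\end{enumerate}
\end{theorem}

\section{Background and a criterion}\label{s:back}
\subsection{Poisson geometry}\label{s:poisson}
Let $G$ be connected and reductive, with Lie algebra $\fg=\fn_-\oplus\fh\oplus\fn_+$ and a nondegenerate invariant symmetric form $\langle\,,\rangle$. Put $\fb_\pm=\fh\oplus\fn_\pm$, and write $x=x_<+x_0+x_>$ for $x\in\fg$. For $\mathfrak{gl}_n$ and $\mathfrak{sl}_n$ we use the trace form and the root vectors $e_{ij}$.

The map $\gamma$ extends to an isomorphism $\fg_{\Gamma_1}\to\fg_{\Gamma_2}$ of the semisimple subalgebras generated by $\Gamma_1$ and $\Gamma_2$, and then by zero to $\fg_{\Gamma_1}^\perp$. Its adjoint $\gamma^*$ is a Lie algebra homomorphism on $\fn_-+\fg_{\Gamma_2}$, and $\tau$ integrates $\gamma^*|_{\fn_-}$.

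A \emph{BD quadruple} is a triple $\bg$ together with $R_0\in\operatorname{End}\fh$ such that $R_0+R_0^*=1$ and $R_0(\alpha-\gamma(\alpha))=\alpha$ for $\alpha\in\Gamma_1$. Here $\fh^*$ is identified with $\fh$, and $R_0$ is the operator form of the tensor $r_0$ of~\cite{GV}. Put
\[
Rx:=\frac1{1-\gamma}x_>-\frac{\gamma^*}{1-\gamma^*}x_<+R_0x_0 .
\]
Give $\fg\oplus\fg$ the form $\dd{(x',x)}{(y',y)}=\langle x',y'\rangle-\langle x,y\rangle$. Since $R$ solves the classical Yang--Baxter equation~\cite{BD}, the space $\fl:=\{(Rx,Rx-x)\mid x\in\fg\}$ is an isotropic Lie subalgebra complementary to the diagonal; see~\cite{STS}. It is the direct sum of
\[
\fl_-=\{(\gamma^*x,x)\mid x\in\fn_-\},\quad
\fl_0=\{(R_0x,R_0x-x)\mid x\in\fh\},\quad
\fl_+=\{(x,\gamma x)\mid x\in\fn_+\}.
\]

Let $G\times G$ act on $G$ by $U\mapsto g'Ug^{-1}$. We record a covector at $U$ as the pair $D=(a',a)$ of its right and left gradients, so that $a'=\Ad_Ua$. For a function $F$ on $\GL_n$ this is $(U\nabla F,\nabla F\cdot U)$. The value of $D$ on the tangent vector generated by $(x',x)$ is $\dd{D}{(x',x)}$, and $(g',g)$ transports $D$ to $\Ad_{(g',g)}D$. Put
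\[
\xi:=a-a',\qquad z:=R\xi+a' .
\]
Thus $z$ is the unique element with $D-(z,z)\in\fl$. The bivector $\pi=\pi^\dagger_{(\bg,R_0)}$ is defined by the first of the following equalities; the others follow from $\dd{D_1}{D_2}=0$:
\begin{equation}\label{eq:br}
\pi(D_1,D_2)=\langle R\xi_1,\xi_2\rangle-\langle\xi_1,a_2\rangle
=\langle z_1,\xi_2\rangle=\dd{D_1-(z_1,z_1)}{D_2}.
\end{equation}
So the Hamiltonian vector of $D$ is the infinitesimal conjugation by $-z$, and it is also generated by an element of $\fl$. In particular, class functions are Casimirs.

\subsection{Generalized cluster algebras}\label{s:cluster}
We use the definitions of~\cite[Section~2.1]{GSV18}, allowing complex constants in log-canonical brackets. In our seeds the only nontrivial string is the one in~\eqref{eq:special}. Its normalized coefficients are $\hat p_r=c_r^n/c_n^r$, and its inner terms are distinct isolated variables. For such seeds, \cite[Propositions~2.5, 2.6 and Theorem~3.11]{GSV18} read as follows.

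\begin{proposition}\label{p:gsv}
\begin{enumerate}[1)]
\item Suppose that the initial extended cluster is log-canonical, that the $\hat p_r$ are Casimirs, and that $\{y(x),\hat x\}\neq0$ exactly when $\hat x=x$, for all initial variables $x,\hat x$ with $x$ mutable. Then the exchange matrix has full rank, and the structure is compatible with the bracket.
\item A torus action that rescales the initial variables and fixes all $y$-variables and all $\hat p_r$ is a global toric action.
\item If the exchange matrix has full rank, then the generalized upper cluster algebra is the intersection of the Laurent rings, over the ground ring, of the initial cluster and of the clusters adjacent to it.
\end{enumerate}
\end{proposition}

The standard case is the following result~\cite[Theorems~3.8 and~3.10]{GSV18}.

\begin{theorem}\label{t:std}
The structure $\gc_h^\dagger(\bg_{\std})$ on $\GL_n$ is regular, complete, and compatible with $\pi^\dagger_{(\bg_{\std},1/2)}$. The functions $\varphi_{kl}$ and $\tilde h_{ij}$, $i\geq2$, are irreducible in $\C[\GL_n]$.
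\end{theorem}

\subsection{The criterion}
Let $G$ be $\GL_n$ or $\SL_n$, with the bracket of some BD quadruple. The ring $\cO:=\C[G]$ is factorial. Its subring of class functions is $K=\C[c_1,\dots,c_{n-1},c_n^{\pm1}]$, where $c_n=1$ for $\SL_n$.

Consider a seed as in Section~\ref{s:cluster} that consists of the generators of $K$, which are frozen, and of $d=n^2-n$ further variables $\x=(x_1,\dots,x_d)$. The ground ring is $K[x_k\mid k\text{ frozen}]$. We assume that each exchange polynomial has the form
\begin{equation}\label{eq:shape}
E_k=\mu_k\,\chi_k(u_k),\qquad u_k=\x^{\beta_k}.
\end{equation}
Here $\beta_k\in\mathbb Z^d$ is a primitive vector whose $k$th entry is zero, and $\mu_k$ is a monomial in $c_n$ and the $x_j$, $j\neq k$. At an ordinary vertex, $y(x_k)=\kappa u_k$ with $\kappa$ a power of $c_n$, and $\chi_k(t)=1+\kappa t$. At the special vertex, $y(x_k)=c_nu_k^n$ and $\chi_k(t)=\sum_rc_rt^r$. In both cases $\chi_k$ is irreducible in $K[t]$.

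\begin{proposition}\label{p:crit}
Assume the following.
\begin{enumerate}[\rm(C1)]
\item The $x_k$ are primes of $\cO$, algebraically independent over $K$, and $\cO\subseteq K[\x^{\pm1}]$.
\item $\{x_i,x_j\}=\omega_{ij}x_ix_j$ with $\omega_{ij}\in\C$.
\item For each mutable $k$, the polynomial $E_k$ vanishes on $\{x_k=0\}$.
\item For each frozen $k$, $\{x_k,\cO\}\subseteq x_k\cO$.
\end{enumerate}
Then the exchange matrix has full rank, and the structure is compatible and complete. Each mutable $x_k$ is coprime to $x_k'$, and $c_1,\dots,c_{n-1}$ are irreducible. If a torus acts on $G$ with finite kernel and rescales the initial variables, then it induces a global toric action whose rank is its dimension.
\end{proposition}

At an ordinary vertex, (C3) says that $y(x_k)=-1$ on $\{x_k=0\}$.

\begin{proof}
Let $\nu_k$ be the order of vanishing along $\{x_k=0\}$. We begin with three remarks.

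First, since $\SL_n$ is connected and has no characters, every factor of a nonzero class function is a class function. Hence $c_1,\dots,c_{n-1}$ are irreducible, and $\nu_k=0$ on $K\setminus\{0\}$.

Second, $\Omega=(\omega_{ij})$ is invertible. Indeed, the linear map $a\mapsto z$ is the identity at $U=I$, so it is invertible for general $U$. The Hamiltonian vectors then span the tangent space of the conjugacy class, which has dimension $d$. In the coordinates $(\x,c)$ the rank of the bracket is the rank of $\Omega$.

Third, each derivation $\{x_j,\cdot\}$ preserves $\cO$ and $x_k\cO$, so it does not decrease $\nu_k$.

\emph{Compatibility.} Let $k$ be mutable. The polynomials $g\in K[t]$ with $\nu_k(g(u_k))>0$ form a prime ideal. It meets $K$ in zero and contains the irreducible polynomial $\chi_k$, so it equals $(\chi_k)$. In particular, $\nu_k(u_k\chi_k'(u_k))=0$. Now
\[
\{x_j,\chi_k(u_k)\}=(\Omega\beta_k)_j\;x_j\,u_k\chi_k'(u_k),
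\]
so by the third remark, $(\Omega\beta_k)_j\neq0$ implies $\nu_k(x_j)\geq\nu_k(\chi_k(u_k))\geq1$. This is impossible for $j\neq k$. Since $\Omega$ is invertible, it happens for $j=k$. Therefore
\begin{equation}\label{eq:key}
\Omega\beta_k\in\C^*e_k,\qquad \nu_k(\chi_k(u_k))=1 .
\end{equation}
The first statement gives full rank and compatibility by Proposition~\ref{p:gsv}. The second shows that $x_k'$ is regular and coprime to $x_k$.

\emph{Toric action.} A torus that rescales the initial variables acts on $K[u_k]$ and preserves $\nu_k$. So it preserves the ideal generated by $\chi_k(u_k)$, and multiplies this polynomial by a constant. As $\chi_k(0)=1$, every term of $\chi_k(u_k)$ is fixed. Hence so are $y(x_k)$ and $\hat p_r=(c_ru_k^r)^n/(c_nu_k^n)^r$, and Proposition~\ref{p:gsv} applies. The rank is as stated because the initial variables generate $\C(G)$.

\emph{Completeness.} Put $\cO_k:=\{F\in K[\x^{\pm1}]\mid\nu_k(F)\geq0\}$. By (C1), $\cO=\bigcap_k\cO_k$. The operators $\partial_j:=x_j^{-1}\{x_j,\cdot\}$ are $K$-linear and act diagonally: $\partial_j\x^\alpha=(\Omega\alpha)_j\x^\alpha$. Those with $j\neq k$ preserve $\cO_k$, and by (C4) so does $\partial_k$ if $k$ is frozen. Hence $\cO_k$ is spanned by joint eigenvectors of these operators.

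If $k$ is frozen, the joint eigenvectors are the elements $\kappa\x^\alpha$ with $\kappa\in K$, and such an element has order $\alpha_k$. If $k$ is mutable, then by~\eqref{eq:key} and the primitivity of $\beta_k$ they are the elements $\x^\alpha g(u_k)$ with $g\in K[t]$. The order of such an element is $\alpha_k$ plus the multiplicity of $\chi_k$ in $g$.

Write $F=\sum_mF_mx_k^m$ with $F_m\in K[x_j^{\pm1}\mid j\neq k]$. We have shown that $F\in\cO_k$ if and only if, for all $m<0$,
\[
F_m=0\quad(k\text{ frozen}),\qquad\qquad E_k^{-m}\text{ divides }F_m\quad(k\text{ mutable}).
\]
Together, the conditions for frozen $k$ say that $F$ lies in the Laurent ring of the initial cluster. Given this, the condition for a mutable $k$ says that $F$ lies in the Laurent ring of the $k$th adjacent cluster, because $x_k=E_k/x_k'$ and no frozen $x_j$ divides $E_k$ as a polynomial in the initial variables. By Proposition~\ref{p:gsv}, $\cO$ is the generalized upper cluster algebra.
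\end{proof}

\section{\texorpdfstring{Poisson properties of the map $\cQ$}{Poisson properties of the map Q}}\label{s:Q}
In this section $G$ is any connected reductive group. Let $\cL_-:=\{(\tau(N),N)\mid N\in\cN_-\}$ be the group with Lie algebra $\fl_-$. Write a general element of $G$ as $V=bM$ with $b\in\cB_+$ and $M\in\cN_-$, and put $N:=M\tau(M)\tau^2(M)\cdots$. Then $\rho=\tau(N)$ and $M=N\tau(N)^{-1}$, so $M\mapsto N$ is an automorphism of the variety $\cN_-$, and
\begin{equation}\label{eq:Qb}
\cQ(bM)=\tau(N)^{-1}bN .
\end{equation}

Say that a covector has \emph{type I} if it annihilates the orbit of $\cN_-$ under conjugation. This means that $\xi\in\fb_-$. Say that it has \emph{type II} if it annihilates the orbit of $\cL_-$. Since $\fl$ is isotropic and contains $D-(z,z)$, this means that $z\perp(1-\gamma^*)\fn_-=\fn_-$, that is, $z\in\fb_-$.

\begin{lemma}\label{l:types}
\begin{enumerate}[1)]
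\item Let $D_2$ have type I. Then $\pi(D_1,D_2)$ equals $\langle R_0\xi_{1,0},\xi_{2,0}\rangle-\langle\xi_1,a_2\rangle$ if $D_1$ has type I, and $\langle z_{1,0},\xi_{2,0}\rangle$ if $D_1$ has type II.
\item For $D_1,D_2$ of type II, transport by $\cL_-$ changes neither $z_{1,0}$ nor $\pi(D_1,D_2)$.
\item For $D_1,D_2$ of type II at a point $b\in\cB_+$, both $z_{1,0}$ and $\pi(D_1,D_2)$ are determined by $R_0$ and the restrictions of $D_1,D_2$ to $T_b\cB_+$, independently of $\bg$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) This follows from~\eqref{eq:br}, since $\fb_-\perp\fn_-$.

2) Let $\ell\in\cL_-$. The space $\fn_-\oplus\fn_-$ is the sum of its diagonal and $\fl_-$. Since $z_1\in\fb_-$, it follows that $\Ad_\ell(z_1,z_1)\in(\hat z,\hat z)+\fl_-$ for some $\hat z\in\fb_-$ with $\hat z_0=z_{1,0}$. As $\Ad_\ell$ preserves $\fl$, the element $\hat z$ is the one attached to $\Ad_\ell D_1$. As $\Ad_\ell D_2\perp\fl_-$,
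\[
\pi(\Ad_\ell D_1,\Ad_\ell D_2)=-\dd{(\hat z,\hat z)}{\Ad_\ell D_2}=-\dd{\Ad_\ell(z_1,z_1)}{\Ad_\ell D_2}=\pi(D_1,D_2).
\]

3) The restriction of $D$ to $T_b\cB_+$ determines $a_0$ and $a'_0$, and hence $z_0=R_0\xi_0+a'_0$. Split $D_1-(z_1,z_1)\in\fl$ into its three components in the last expression of~\eqref{eq:br}. The $\fl_-$-component contributes nothing. The contribution of the $\fl_0$-component involves only $R_0$ and Cartan parts. The $\fl_+$-component is $(a'_{1,>},a_{1,>})$, because $z_{1,>}=0$, and it contributes
\[
\langle a'_{1,>},a'_2\rangle-\langle a_{1,>},a_2\rangle .
\]
Two covectors at $b$ with the same restriction differ by $(\Ad_bx,x)$ with $x\in\fn_+$. Adding such a pair to $D_1$ or to $D_2$ does not change the displayed expression.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:Q}]
Let $V=bM$ be general and $U=\cQ(V)$. Then $\fn_-\cap\Ad_V\fn_-=0$, and the same holds for the $\cN_-$-conjugate $U$ of $V$. If $(x,x)$ and $(\gamma^*y,y)$, with $x,y\in\fn_-$, generate the same vector at $U$, then $x-\gamma^*y=\Ad_U(x-y)$. Both sides vanish, so $x=y=\gamma^*y$ and $y=0$. Hence covectors of types I and II span $T^*_UG$, and it suffices to compare the two bivectors on them.

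Let $D$ have type I. Varying $\rho$ moves $U$ along its $\cN_-$-conjugacy orbit, so $\cQ^*D=\Ad_{(\rho,\rho)}D$. This covector again has type I, and the quantities $\xi_0$ and $\langle\xi_1,a_2\rangle$ are unchanged.

Let $D$ have type II. By~\eqref{eq:Qb}, varying $M$ moves $U$ along its $\cL_-$-orbit, so $\cQ^*D$ has type II for the trivial triple. Transport $D$ to $b$ by $(\tau(N),N)$, and $\cQ^*D$ to $b$ by $(1,M)$. By~\eqref{eq:Qb}, the two results have the same restriction to $T_b\cB_+$. By parts 2) and 3) of Lemma~\ref{l:types}, the quantities $z_0$ and $\pi(D_1,D_2)$ are unchanged.

This settles pairs of type II, and part 1) of the lemma settles the remaining pairs.
\end{proof}

\section{\texorpdfstring{The $h$-variables}{The h-variables}}\label{s:h}
In this section $G=\GL_n$.

\subsection{Regularity}
Let $X:=\{\Delta_q\neq0\text{ for all }q\in\Gamma_2\}$ and $Y:=\{P_q\neq0\text{ for all }q\in\Gamma_2\}$.

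\begin{lemma}\label{l:reg}
The map $(b,N)\mapsto U=\tau(N)^{-1}bN$ from $\cB_+\times\cN_-$ to $G$ is injective and birational, and $\cF(U)=bN$. The $h_{ij}$ are polynomials invariant under $\cL_-$. The map $\cQ$ is an isomorphism $X\to Y$, and $f_{ij}\circ\cQ=\tilde h_{ij}$.
\end{lemma}

\begin{proof}
Let $v_q:=e_{q+1}^T\wedge\dots\wedge e_n^T$, so that $v_qA$ lists the maximal minors in the last $n-q$ rows of $A$. As a right $\fn_-$-module, the exterior power containing $v_q$ is generated by $v_q$, with defining relations $v_q\cdot e_{r+1,r}=0$ for $r\neq q$ and $(v_q\cdot e_{q+1,q})\cdot e_{q+1,q}=0$; see~\cite[\S21.4]{H}. If $q=\gamma(p)$ and $\fn_-$ acts through $\gamma^*$, then $v_p$ satisfies the same relations. So there is a linear map $\theta_p$ such that, for all $N\in\cN_-$,
\begin{equation}\label{eq:theta}
v_p\,\tau(N)=\theta_p(v_{\gamma(p)}N)\quad(p\in\Gamma_1),\qquad\text{while}\qquad v_p\,\tau(N)=v_p\quad(p\notin\Gamma_1).
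\end{equation}
Define polynomial vectors recursively by $w_p(U):=v_pU$ for $p\notin\Gamma_1$ and $w_p(U):=\theta_p(w_{\gamma(p)}(U))\,U$ for $p\in\Gamma_1$. If $U=\tau(N)^{-1}bN$, then $v_p\tau(N)U=v_pbN=\Delta_p(b)\,v_pN$. By~\eqref{eq:theta} and induction,
\begin{equation}\label{eq:w}
w_p(U)=\Bigl(\prod_{t\geq0}\Delta_{\gamma^t(p)}(b)\Bigr)\,v_pN .
\end{equation}
The coordinate of $v_pN$ in columns $[p+1,n]$ is $1$, and the subdiagonal entries of $N$ occur among the coordinates of the vectors $v_pN$. Thus $N$, and then $b$, are recovered rationally from $U$. The map is therefore injective, and birational by dimension. Equation~\eqref{eq:F} says exactly that $\cF(U)=bN$. So $f_{ij}(U)=\tilde h_{ij}(b)$, which gives the invariance under $\cL_-$ and, with~\eqref{eq:Qb}, the identity $f_{ij}\circ\cQ=\tilde h_{ij}$.

The scalar in~\eqref{eq:w} is $P_p(U)$, so $P_p$ is a polynomial. By~\eqref{eq:theta} and~\eqref{eq:w}, $\sigma_i\,v_{i-1}\tau(N)$ is polynomial in $U$. A minor of $\tau(N)$ in rows $[i,r]$ either vanishes or equals the minor obtained by appending the rows and columns $[r+1,n]$. Hence $\sigma_i$ times any such minor is a polynomial. The Cauchy--Binet formula for $\cF(U)=\tau(N)U$ now shows that $h_{ij}$ is a polynomial.

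Taking $r=i$, we see that $\tau(N)$ is regular on $Y$, and so is $\cQ^{-1}(U)=\tau(N)U\tau(N)^{-1}$. Likewise, \eqref{eq:theta} and $v_qV_-=v_qV/\Delta_q(V)$ show that $\tau(V_-)$, and hence $\cQ$, is regular on $X$. Finally, $P_q\circ\cQ=\prod_t\Delta_{\gamma^t(q)}$ and $\Delta_q\circ\cQ^{-1}=P_q/\sigma_{q+1}$, so the two maps send $X$ and $Y$ into each other.
\end{proof}

\subsection{\texorpdfstring{The zero loci of the mutable $P_q$}{The new zero loci}}
Fix $q=\gamma(p)$, and let $\jmath_r:\SL_2\to G$ be the embedding in rows and columns $r,r+1$. Let $\SL_2$ act on $G$ by $g*U:=\jmath_p(g)\,U\jmath_q(g)^{-1}$, and put $\dot s:=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

\begin{lemma}\label{l:value}
For $b\in\cB_+$ and $1\leq i\leq j\leq n$,
\begin{equation}\label{eq:value}
h_{ij}(\dot s*b)=(-1)^{\varepsilon_{ij}+\delta_{j,q+1}}\,\sigma_i(b)\det b_I^J .
\end{equation}
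Here $I$ is $[i,n-j+i]$, with its last element changed to $p+1$ if it equals $p$, and $J$ is $[j,n]$, with its first element changed to $q$ if it equals $q+1$. In particular, $P_q$ vanishes on $\dot s*\cB_+$, and no other $h_{ij}$ vanishes there identically.
\end{lemma}

\begin{proof}
Put $g_\epsilon:=\left(\begin{smallmatrix}\epsilon&1\\0&1/\epsilon\end{smallmatrix}\right)$ and $b_\epsilon:=g_\epsilon*b\in\cB_+$. As $\epsilon\to0$, the product $\left(\begin{smallmatrix}1&0\\-1/\epsilon&1\end{smallmatrix}\right)g_\epsilon$ tends to $\dot s$. Its first factor acts by an element of $\cL_-$, and $\cF$ is the identity on $\cB_+$. Hence
\[
h_{ij}(\dot s*b)=\lim_{\epsilon\to0}\sigma_i(b_\epsilon)\,\tilde h_{ij}(b_\epsilon).
\]
We have $\Delta_r(b_\epsilon)=\epsilon^{\delta_{rq}-\delta_{rp}}\Delta_r(b)$. This telescopes to $P_r(b_\epsilon)=\epsilon^{\delta_{rq}}P_r(b)$, so $\sigma_i(b_\epsilon)=\epsilon^{\delta_{i,p+1}}\sigma_i(b)$.

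The row and column operations affect the minor $\tilde h_{ij}$ in only three cases. If its first row is $p+1$, it is divided by $\epsilon$, which cancels the factor coming from $\sigma_i$. If its last row is $p$, that row becomes row $p+1$ plus $O(\epsilon)$. If its first column is $q+1$, that column becomes minus column $q$ plus $O(\epsilon)$. This proves~\eqref{eq:value}.

The minor $\det b_I^J$ is nonzero for general $b\in\cB_+$ if and only if $I\leq J$ termwise. For $i=j$ this fails exactly when $j=q+1$. For $i<j$ it can fail only if both changes occur in the same position, that is, if $i=p$ and $j=q+1=n$. But then $p+1\leq q$, because $p\neq q$.
\end{proof}

\begin{lemma}\label{l:marked}
For $q\in\Gamma_2$, the polynomial $P_q$ is prime and divides no other $h_{ij}$. Moreover, $y(P_q)=-1$ on $\{P_q=0\}$.
\end{lemma}

\begin{proof}
A factor of $P_q$ is a unit of $\C[Y]\cong\C[X]$. Up to a unit of $\C[G]$, it is therefore a product $\prod_{r\in\Gamma_2}P_r^{m_r}$. By Lemma~\ref{l:value}, for each $r\in\Gamma_2$ there is a point where $P_r$ vanishes and no other $h_{ij}$ does. Hence all $m_r\geq0$, and both assertions in the first sentence follow.

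Let $q=\gamma(p)$. Since $\sigma_{p+1}=P_q$, formula~\eqref{eq:yh} becomes
\[
y(P_q)=\frac{h_{qq}\,h_{q+1,q+2}}{h_{q,q+1}}\cdot\frac{h_{pn}}{\sigma_p\,h_{p+1,n}} .
\]
None of these factors is $P_q$. We evaluate them at $\dot s*b$ by~\eqref{eq:value}, noting that $\sigma_i(\dot s*b)=\sigma_i(b)$ for $i\neq p+1$. Expanding the minor for $h_{q,q+1}$ along its first column gives $b_{qq}$ times the minor for $h_{q+1,q+2}$ (an empty minor if $q=n-1$), and the two signs agree. So the first fraction equals
\[
\Delta_{q-1}(b)\,\sigma_{q+1}(b)/b_{qq}=\Delta_q(b)\,\sigma_{q+1}(b)=P_q(b).
\]
The minors for $h_{pn}$ and $h_{p+1,n}$ are the same entry in row $p+1$, and the two signs are opposite. So the second fraction equals $-1/\sigma_{p+1}(b)=-1/P_q(b)$. Thus $y(P_q)=-1$ on $\dot s*\cB_+$.

The function $y(P_q)$ is invariant under $\cL_-$. It remains to see that $\cL_-\cdot(\dot s*\cB_+)$ is dense in the irreducible hypersurface $\{P_q=0\}$. The subgroup $\cN_-^q:=\{N\in\cN_-\mid N_{q+1,q}=0\}$ is normalized by $\jmath_q(\dot s)$. Since $\gamma^*$ is a homomorphism on $\fn_-+\fg_{\Gamma_2}$,
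\[
\tau\bigl(\jmath_q(\dot s)N\jmath_q(\dot s)^{-1}\bigr)=\jmath_p(\dot s)\,\tau(N)\,\jmath_p(\dot s)^{-1},\qquad N\in\cN_-^q .
\]
Hence $\cL_-\cdot(\dot s*\cB_+)$ contains $\dot s*\{\tau(N)^{-1}bN\mid b\in\cB_+,\ N\in\cN_-^q\}$. By Lemma~\ref{l:reg}, this set has dimension $n^2-1$.
\end{proof}

\section{\texorpdfstring{Proof of Theorem~\ref{t:main} for $\gc_h^\dagger(\bg)$}{Proof of the theorem in the h-convention}}\label{s:proof}
The number of frozen variables is read off from the definition. For everything else we apply Proposition~\ref{p:crit}, with $\x$ consisting of the $\varphi_{kl}$ and the $h_{ij}$, $i\geq2$. A tilde marks the corresponding objects for $\bg_{\std}$.

Modulo powers of $\det$, the group of Laurent monomials in $\x$ also has the basis $\{\varphi_{kl}\}\cup\{f_{ij}\mid i\geq2\}$, since the change of basis is unitriangular. Each formula in~\eqref{eq:yint}--\eqref{eq:yh} contains an element of this basis with exponent $\pm1$. So the exchange polynomials have the form~\eqref{eq:shape}.

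Conjugation by $T\in\cH_\bg$ commutes with $\tau$, so $\cF(aTUT^{-1})=aT\cF(U)T^{-1}$ for $a\in\C^*$. The tori in Theorem~\ref{t:main} therefore rescale the initial variables, and they act with finite kernel. It remains to verify (C1)--(C4).

\paragraph{The case of $\GL_n$.}
The isomorphism $\cQ^*:\C[Y]\to\C[X]$ fixes $K$ and the $\varphi_{kl}$, and it sends $f_{ij}$ to $\tilde h_{ij}$. It therefore identifies the Laurent monomials in $\x$ with those in $\tilde\x$. If $x$ is a variable other than the $P_q$ with $q\in\Gamma_2$, then $\cQ^*x$ is $\tilde x$ times a unit of $\C[X]$.

(C1) By Theorem~\ref{t:std}, the $\tilde x_k$ are algebraically independent over $K$ and $\C[X]\subseteq K[\tilde\x^{\pm1}]$. Hence the same holds for $\x$ and $\C[Y]\supseteq\cO$. The $\varphi_{kl}$ are prime by Theorem~\ref{t:std}, and the $P_q$ with $q\in\Gamma_2$ by Lemma~\ref{l:marked}. Any other $h_{ij}$ with $i\geq2$ is prime in $\C[Y]$, and by Lemma~\ref{l:marked} it is not divisible by any of these $P_q$. So it is prime in $\cO$.

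(C2) For the trivial triple, replacing $1/2$ by $R_0$ adds $\langle(R_0-\frac12)\xi_{1,0},\xi_{2,0}\rangle$ to the bracket. This term is constant for logarithms of functions that are rescaled under conjugation by $\cH$. So $\tilde\x$ is log-canonical for $(\bg_{\std},R_0)$ by Theorem~\ref{t:std}, and $\x$ is log-canonical for $(\bg,R_0)$ by Proposition~\ref{p:Q}.

(C3) For $P_q$ with $q\in\Gamma_2$, this is Lemma~\ref{l:marked}. For any other mutable $x_k$, formulas~\eqref{eq:special}--\eqref{eq:yh} give $\cQ^*\chi_k(u_k)=\tilde\chi_k(\tilde u_k)$. This function vanishes on $\{\tilde x_k=0\}$ by Theorem~\ref{t:std}, and $\cQ$ identifies dense open subsets of $\{\tilde x_k=0\}$ and $\{x_k=0\}$.

(C4) For the trivial triple, $\fl\subseteq\fb_+\oplus\fb_-$, and this algebra rescales each $\Delta_r$. By~\eqref{eq:br}, all Hamiltonian vectors are tangent to $\{\Delta_r=0\}$. For $r\notin\Gamma_2$, the Poisson isomorphism $\cQ:X\to Y$ carries this property to $\{P_r=0\}$.

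\paragraph{The case of $\SL_n$.}
Extend $R_0$ by $1/2$ on scalar matrices. The bracket on $\SL_n$ is then the restriction of the bracket on $\GL_n$ to a level set of the Casimir $\det$. Conditions (C2)--(C4) and the identity $\cO[\x^{-1}]=K[\x^{\pm1}]$ survive the substitution $\det=1$, so only primality is in question. The $x_k$ are homogeneous, and the map $\C^*\times\SL_n\to\GL_n$ is finite and surjective. Hence their restrictions are noninvertible and pairwise coprime. A factor of $x_k$ in $\C[\SL_n]$ is a unit of $K[\x^{\pm1}]$, that is, a multiple of a Laurent monomial in $\x$, and its exponents are nonnegative by coprimality. So $x_k$ is prime.\qed

\section{\texorpdfstring{The $g$-convention}{The g-convention}}\label{s:g}
\subsection{\texorpdfstring{Description of $\gc_g^\dagger(\bg)$}{The second seed}}\label{s:gdef}
Let $W:=\sum_{i=1}^n(-1)^{i+1}e_{n-i+1,i}$, and put
\[
\phi_{kl}(U):=s_{kl}\det\bigl[e_1,\dots,e_k,\ Ue_1,\dots,Ue_l,\ U^2e_1,\dots,U^{n-k-l+1}e_1\bigr]=\varphi_{kl}(WUW^{-1}).
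\]
The last equality holds because $\det W=1$ and $W(e_1\wedge\dots\wedge e_k)=e_{n-k+1}\wedge\dots\wedge e_n$. Let $h^{\op}_{ij}$ and $f^{\op}_{ij}$ be the functions attached to the triple $\bg^{\op}:=(\Gamma_2,\Gamma_1,\gamma^{-1})$, and put
\[
g_{ji}(U):=(-1)^{\varepsilon_{ij}}h^{\op}_{ij}(U^T),\qquad
\bar f_{ji}(U):=(-1)^{\varepsilon_{ij}}f^{\op}_{ij}(U^T).
\]
The seed of $\gc_g^\dagger(\bg)$, from~\cite[Section~7 and Appendix~B]{GV}, is obtained from that of $\gc_h^\dagger(\bg^{\op})$ by writing $\phi_{kl}$, $g_{ji}$, $\bar f_{ji}$ for $\varphi_{kl}$, $h_{ij}$, $f_{ij}$. Formulas~\eqref{eq:special} and~\eqref{eq:yint} are kept, the two expressions in~\eqref{eq:yh} are inverted, and~\eqref{eq:ybd} is replaced by
\begin{equation}\label{eq:ygbd}
y(\phi_{kl})=\frac{\bar f_{k+2,2}}{\phi_{k+1,l-1}}\cdot\frac{\phi_{k,l-1}}{\phi_{k-1,l}}\cdot\frac{\phi_{k-1,l+1}}{\bar f_{k+1,2}}\quad(l\geq2),\qquad
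y(\phi_{n-1,1})=\frac{\phi_{1,n-1}\,\phi_{n-2,2}}{\bar f_{n2}\,\phi_{1,n-2}} .
\end{equation}
Here $k+l=n$. For $k=1$ we use the values $\phi_{0n}=c_n$ and $\phi_{0,n-1}=c_n\phi_{n-1,1}$, which are given by the defining formula. The exchange polynomials again have the form~\eqref{eq:shape}.

\subsection{\texorpdfstring{Proof of Theorem~\ref{t:main} for $\gc_g^\dagger(\bg)$}{Proof of the theorem in the g-convention}}
Transposition sends a covector $(a',a)$ to $(a^T,a'^T)$. The same operation carries the algebra $\fl$ of $(\bg,R_0)$ to that of $(\bg^{\op},R_0^*)$. So it sends $z$ to $z^T$ and $\xi$ to $-\xi^T$, and by~\eqref{eq:br} it identifies the two brackets up to sign. Also, $\cH_{\bg^{\op}}=\cH_\bg$.

After transposition, the variables are those of $\gc_h^\dagger(\bg^{\op})$ with two changes. The $h$-variables acquire the signs $(-1)^{\varepsilon_{ij}}$, which cancel in~\eqref{eq:yh}. The $\varphi_{kl}$ are replaced by
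\[
\psi_{kl}:=\varphi_{kl}\circ\iota,\qquad \iota(U):=WU^TW^{-1}.
\]
The anti-automorphism $\iota$ preserves $\cN_-$ and $\cH$ and fixes class functions. So the $\psi_{kl}$ are prime, invariant under conjugation by $\cN_-$, and rescaled under conjugation by $\cH$. In particular, they are fixed by $\cQ^*$. The argument of Section~\ref{s:proof} therefore applies unchanged, once we have the following three facts for the trivial triple on $\GL_n$.

\paragraph{The cluster is a Laurent coordinate system.}
The open set where all $\tilde h_{1j}$ are nonzero is the Bruhat cell of matrices $V=N_1AN_2$, where $N_1,N_2\in\cN_-$ and the antidiagonal matrix $A$ are uniquely determined. We have $\iota(A)=(-1)^{n+1}A$. Define
\[
J(V):=N_1\,\iota(A)\,\iota(N_2N_1)\,N_1^{-1}.
\]
In the coordinates $(N_1,A,N_2N_1)$, the map $J$ applies $\iota$ to the last two entries, so it is an automorphism of the cell. The matrix $J(V)$ lies in $\pm V\cN_-$ and is $\cN_-$-conjugate to $\iota(V)$. Hence $J^*$ fixes $K$, sends $\tilde h_{ij}$ to $\pm\tilde h_{ij}$, and sends $\varphi_{kl}$ to $\psi_{kl}$. So (C1) for the new cluster follows from (C1) for the old one.

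\paragraph{The cluster is log-canonical.}
The differentials of $\log\varphi_{kl}$ and $\log\psi_{kl}$ have type I and constant $\xi_0$. The differentials of $\log\tilde h_{ij}$ have type II and constant $z_0=R_0\xi_0+a_0'$. By Lemma~\ref{l:types}, each $\psi_{kl}$ is log-canonical with each $\tilde h_{ij}$.

By the same lemma and Theorem~\ref{t:std}, $\langle\xi_1,a_2\rangle$ is constant for the logarithms of two $\varphi$-functions. The map $\iota$ sends $(a',a)$ to $(\iota a,\iota a')$. So it turns this quantity into $-\langle\xi_1,a_2'\rangle=\langle\xi_{1,0},\xi_{2,0}\rangle-\langle\xi_1,a_2\rangle$, which is again constant. Hence the $\psi_{kl}$ are pairwise log-canonical.

\paragraph{Condition (C3) holds at the $\phi_{kl}$.}
We return to the variables before transposition. For $k+l<n$, the exchange polynomial is obtained from that of $\varphi_{kl}$ by the substitution $U\mapsto WUW^{-1}$, so Theorem~\ref{t:std} applies.

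Let $k+l=n$ and $l\geq2$, so that $\phi_{kl}=\det U_{[k+1,n]}^{[1,l]}$. At a general point of $\{\phi_{kl}=0\}$, the vectors $e_1,\dots,e_k,Ue_1,\dots,Ue_l$ span a hyperplane in $\C^n$. The three linear forms
\begin{gather*}
\lambda_1(w)=\det[Ue_1,\dots,Ue_l,w]_{[k,n]},\\
\lambda_2(w)=\det[Ue_1,\dots,Ue_{l-1},w]_{[k+1,n]},\qquad
\lambda_3(w)=\det[Ue_2,\dots,Ue_l,w]_{[k+1,n]}
\end{gather*}
vanish on this hyperplane, so they are proportional. The three fractions in~\eqref{eq:ygbd} give
\[
y(\phi_{kl})=\frac{\lambda_3(e_{k+1})}{\lambda_2(e_{k+1})}\cdot
\frac{s_{k,l-1}\,\lambda_2(U^2e_1)}{s_{k-1,l}\,\lambda_1(U^2e_1)}\cdot
\frac{\lambda_1(Ue_{l+1})}{\lambda_3(Ue_{l+1})}=\frac{s_{k,l-1}}{s_{k-1,l}}=-1 .
\]

Finally, suppose that $\phi_{n-1,1}=u_{n1}$ vanishes. Then $U^2e_1\equiv u_{n-1,1}Ue_{n-1}$ modulo $Ue_1,\dots,Ue_{n-2}$. Since $s_{1,n-2}=-1$, we get $\phi_{1,n-2}=-u_{n-1,1}\,\phi_{1,n-1}$. Also $\phi_{n-2,2}=u_{n-1,1}u_{n2}$ and $\bar f_{n2}=u_{n2}$. Hence $y(\phi_{n-1,1})=-1$, which completes the proof.\qed

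\begin{thebibliography}{99}
\bibitem{BD} A.~Belavin and V.~Drinfeld, \emph{Solutions of the classical Yang--Baxter equation for simple Lie algebras}, Funct. Anal. Appl. \textbf{16} (1982), 159--180.
\bibitem{BFZ} A.~Berenstein, S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras III: Upper bounds and double Bruhat cells}, Duke Math. J. \textbf{126} (2005), 1--52.
\bibitem{CS} L.~Chekhov and M.~Shapiro, \emph{Teichm\"uller spaces of Riemann surfaces with orbifold points of arbitrary order and cluster variables}, Int. Math. Res. Not. (2014), no.~10, 2746--2772.
\bibitem{ES} I.~Eisner and S.~Stella, \emph{Exotic cluster structures on $Sp_{2n}$}, arXiv:2611.22053.
\bibitem{FZ} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. \textbf{15} (2002), 497--529.
\bibitem{GLS} C.~Geiss, B.~Leclerc and J.~Schr\"oer, \emph{Factorial cluster algebras}, Doc. Math. \textbf{18} (2013), 249--274.
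\bibitem{GSV03} M.~Gekhtman, M.~Shapiro and A.~Vainshtein, \emph{Cluster algebras and Poisson geometry}, Mosc. Math. J. \textbf{3} (2003), 899--934.
\bibitem{GSV12} M.~Gekhtman, M.~Shapiro and A.~Vainshtein, \emph{Cluster structures on simple complex Lie groups and Belavin--Drinfeld classification}, Mosc. Math. J. \textbf{12} (2012), 293--312.
\bibitem{GSV18} M.~Gekhtman, M.~Shapiro and A.~Vainshtein, \emph{Drinfeld double of $GL_n$ and generalized cluster structures}, Proc. Lond. Math. Soc. \textbf{116} (2018), 429--484.
\bibitem{GSV23} M.~Gekhtman, M.~Shapiro and A.~Vainshtein, \emph{A unified approach to exotic cluster structures on simple Lie groups}, preprint, 2023.
\bibitem{GV} M.~Gekhtman and D.~Voloshyn, \emph{Generalized cluster structures related to Poisson duals of $\SL_n$}, arXiv:2312.04859.
\bibitem{GY} K.~Goodearl and M.~Yakimov, \emph{Cluster algebra structures on Poisson nilpotent algebras}, arXiv:1801.01963.
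\bibitem{H} J.~Humphreys, \emph{Introduction to Lie Algebras and Representation Theory}, Springer, 1972.
\bibitem{LLM} Z.~Liu, J.-H.~Lu and Y.~Mi, \emph{Mutation matrices from Poisson CGL extensions}, arXiv:2607.07028.
\bibitem{LV} Z.~Liu and D.~Voloshyn, \emph{Belavin--Drinfeld bivectors and Poisson deformations}, arXiv:2611.21263.
\bibitem{STS} M.~Semenov-Tian-Shansky, \emph{Dressing transformations and Poisson group actions}, Publ. Res. Inst. Math. Sci. \textbf{21} (1985), 1237--1260.
\bibitem{V} D.~Voloshyn, \emph{Starfish lemma via birational quasi-isomorphisms}, arXiv:2311.00404.
\end{thebibliography}
\end{document}
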